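\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\St}{\mathbb S^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Adding points to configurations on the sphere and the splitting problem -- an $n$-valued map approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\emph{We prove that $m$ new points can be added continuously to every unordered configuration of five points of the $2$-sphere if and only if $60$ divides $m$. This was the remaining case of the splitting problem for the generalised Fadell--Neuwirth sequence of the sphere. More generally, we show that for all $n\geq 5$, and over every finite covering of the configuration space, any rule for adding points can be deformed so that each new point stays close to an old one. We deduce a splitting criterion for all mixed braid groups of the sphere in which at least five strings are retained.}
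\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a connected surface, let $F_n(\Sigma)$ be the space of $n$-tuples of distinct points of $\Sigma$, and let $D_n(\Sigma)=F_n(\Sigma)/S_n$. The fundamental groups of these spaces are the braid groups $P_n(\Sigma)$ and $B_n(\Sigma)$. An \emph{$n$-valued map} $\phi\colon X\multimap\Sigma$ assigns continuously to each point of $X$ a set of exactly $n$ points of $\Sigma$. Following Gon\c{c}alves and Guaschi~\cite{GG2}, we regard it as a map $X\to D_n(\Sigma)$. It is \emph{split} if it lifts to $F_n(\Sigma)$. Two multivalued maps are \emph{disjoint} if their values are disjoint at every point of $X$.

Write $D_{n_1,\ldots,n_k}(\Sigma)=F_{n_1+\cdots+n_k}(\Sigma)/(S_{n_1}\times\cdots\times S_{n_k})$. Its fundamental group is the mixed braid group $B_{n_1,\ldots,n_k}(\Sigma)$. Forgetting the last $m$ points defines a fibration
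\begin{equation}\label{eq:fib}
D_{n,m}(\St)\longrightarrow D_n(\St),
\end{equation}
and for $n\geq3$ we obtain the generalised Fadell--Neuwirth short exact sequence
\[
1\longrightarrow B_m(\St\setminus\{x_1,\ldots,x_n\})\longrightarrow B_{n,m}(\St)\longrightarrow B_n(\St)\longrightarrow1.
\]
The \emph{splitting problem} asks for which $n$ and $m$ this sequence splits, or equivalently, when~\eqref{eq:fib} has a cross-section. For the pure braid groups of $\St$ the corresponding sequence always splits~\cite{FvB}. For unordered points, torsion gives restrictions.

\begin{thm}[\cite{GG1}]\label{th:GG}
If $n=3$, the fibration~\eqref{eq:fib} has a cross-section if and only if $m\equiv0$ or $2 \bmod 3$. If $n\geq4$ and a cross-section exists, then $m\equiv\varepsilon_1(n-1)(n-2)-\varepsilon_2n(n-2)$ modulo $n(n-1)(n-2)$ for some $\varepsilon_1,\varepsilon_2\in\{0,1\}$.
\end{thm}

Chen and Salter then solved the problem for all $n\neq5$. For $n=4$, they constructed exceptional cross-sections, for instance with $m=6$, from torsion points of elliptic curves. They also proved the following result.

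\begin{thm}[\cite{CS1}]\label{th:CS}
Let $n\geq3$. If $n(n-1)(n-2)$ divides $m$, then~\eqref{eq:fib} has a cross-section. If $n\geq6$, the converse holds.
\end{thm}

For $n=5$, these theorems leave undecided every $m$ congruent to $12$, $45$ or $57$ modulo $60$. Our first result completes the solution.

\begin{thm}\label{th:five}
The fibration $D_{5,m}(\St)\to D_5(\St)$ has a cross-section if and only if $60$ divides $m$.
\end{thm}

We derive Theorem~\ref{th:five} from a description of all cross-sections up to homotopy. Let $X\to D_n(\St)$ be a connected finite covering, and let $\tau\colon X\multimap\St$ be the covering map, viewed as an $n$-valued map. A cross-section of the pull-back of~\eqref{eq:fib} to $X$ is an $m$-valued map $\phi\colon X\multimap\St$ disjoint from $\tau$. For $s\in X$, let $r(s)$ be one third of the least spherical distance between two points of $\tau(s)$. We call $\phi$ a \emph{cabling} if, for all $s$, every point of $\phi(s)$ is at distance less than $r(s)$ from $\tau(s)$.

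\begin{thm}\label{th:cable}
Let $n\geq5$ and $m\geq1$.
\begin{enumerate}[(a)]
\item If $X$ is a connected finite covering of $D_n(\St)$, then every $m$-valued map $X\multimap\St$ disjoint from $\tau$ is homotopic, through such maps, to a cabling.
\item The same holds if $X$ is a connected finite covering of $D_{n-1}(\C)$, where $\tau(s)$ now consists of the $n-1$ given points and $\infty$.
\end{enumerate}
\end{thm}

The exceptional cross-sections mentioned above show that the hypothesis $n\geq5$ is needed. When $m=1$ and $X$ is the ordered configuration space, Theorem~\ref{th:cable} is due to Chen~\cite{C}. The proof of Theorem~\ref{th:CS} analyses the case $X=D_n(\St)$, $n\geq6$, by means of canonical reduction systems. As far as we know, arbitrary finite coverings have not been treated before, for any $n\geq 5$. For closed surfaces of genus at least $4$, an analogous question about subgroups of finite index was answered in~\cite{CS2}.

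Theorem~\ref{th:cable} also applies to mixed braid groups, for which the splitting problem has recently been studied on the torus and the Klein bottle~\cite{GGP}.

\begin{thm}\label{th:mixed}
Let $n_1,\ldots,n_k$ be positive integers whose sum is at least $5$. Set $n_{ii}=n_i-1$ and $n_{ij}=n_j$ for $j\neq i$. Let $e_i$ be the greatest common divisor of the integers $n_{ij}(n_{ij}-1)$, where $1\leq j\leq k$, and $n_{ij}n_{ij'}$, where $1\leq j<j'\leq k$. Then the fibration
\[
D_{n_1,\ldots,n_k,m_1,\ldots,m_l}(\St)\longrightarrow D_{n_1,\ldots,n_k}(\St)
\]
has a cross-section if and only if each of $m_1,\ldots,m_l$ is a linear combination of $n_1e_1,\ldots,n_ke_k$ with non-negative integer coefficients.
\end{thm}

Our approach is borrowed from~\cite{GG2}, where it is used to compute Nielsen numbers. One passes to a finite covering $q$ on which the multivalued map splits, and studies the coincidence classes of $q$ with each coordinate map $f$. In our setting, $q$ records the position of one old point while the others are held fixed, and $f$ records the position of one new point. The pair $(q,f)$ has no coincidences, so the index of each coincidence class has to be absorbed at the punctures. Symmetry under the mapping class group leaves very few ways for this to happen.

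The paper is organised as follows. In Section~\ref{sec:prelim}, we collect some facts about mapping class groups, and we prove a fixed point lemma for their actions on trees. Section~\ref{sec:one} contains the coincidence argument, and deals with a single new point. In Section~\ref{sec:cable}, we pass to several new points, and we prove Theorems~\ref{th:five}, \ref{th:cable} and~\ref{th:mixed}.

\section{Preliminaries and actions on trees}\label{sec:prelim}

We refer to~\cite{FM} for standard facts about mapping class groups. If $A\subset\St$ is a finite set with at least three elements, we give $S_A=\St\setminus A$ a complete hyperbolic metric of finite area. Let $\M(A)$ be the group of isotopy classes of orientation-preserving homeomorphisms of $\St$ that fix $A$ pointwise. A \emph{curve} of $S_A$ is an isotopy class of simple closed curves having at least two points of $A$ on each side. It \emph{surrounds} each of these two subsets of $A$.

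In the rest of this section, $|A|\geq4$. We call a subgroup of $\M(A)$ \emph{reducible} if one of its subgroups of finite index fixes a curve. In particular, finite subgroups are reducible. A subgroup that contains a pseudo-Anosov element, such as a subgroup of finite index, is not reducible.

\subsection{Cusps and reducible subgroups}

For $x\in S_A$, we have the Birman exact sequence
\[
1\longrightarrow\pi_1(S_A,x)\longrightarrow\M(A\cup\{x\})\longrightarrow\M(A)\longrightarrow1.
\]
The middle group acts on the circle at infinity of the universal covering of $S_A$, extending the action of $\pi_1(S_A,x)$. A \emph{cusp} of $S_A$ is the fixed point on this circle of a parabolic element of $\pi_1(S_A,x)$. It lies over a point $a\in A$, and we say that the element is parabolic \emph{at $a$}. A mapping class that fixes a cusp commutes with the parabolic elements that fix it.

The cusps over $a$ correspond equivariantly and bijectively to the curves of $S_{A\cup\{x\}}$ that surround $\{a,x\}$. The Dehn twist about such a curve generates the stabiliser of the cusp in $\pi_1(S_A,x)$. Every curve of $S_{A\cup\{x\}}$ that does not arise from a cusp remains a curve when $x$ is forgotten.

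\begin{lem}\label{lem:red}
Let $G$ be a subgroup of $\M(A\cup\{x\})$. Its image in $\M(A)$ is reducible in each of the following cases:
\begin{enumerate}[(a)]
\item two distinct cusps have finite $G$-orbits.
\item $G$ normalises a finitely generated subgroup $H$ of infinite index in $\pi_1(S_A,x)$ that contains a hyperbolic element.
\end{enumerate}
\end{lem}

\begin{proof}
In case~(a), a subgroup of finite index in $G$ centralises two parabolic elements with distinct fixed points, and so it centralises a hyperbolic element. In case~(b), the limit set of $H$ is a $G$-invariant proper subset of the circle. The boundary of its convex hull is non-empty, and consists of finitely many $H$-orbits of axes of hyperbolic elements. In both cases, some closed geodesic $\omega$ of $S_A$, not necessarily simple, thus has a finite orbit under the image of $G$.

If $\omega$ fills $S_A$, its stabiliser is finite. Otherwise its stabiliser permutes the curves in the boundary of the subsurface filled by $\omega$, which form a non-empty finite set.
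\end{proof}

We call a subgroup of $\M(A\cup\{x\})$ \emph{large} if its image in $\M(A)$ has finite index.

\begin{cor}\label{cor:large}
Let $G$ be a large subgroup of $\M(A\cup\{x\})$.
\begin{enumerate}[(a)]
\item At most one cusp has a finite $G$-orbit, and such a cusp is fixed by $G$.
\item If $G$ is reducible, then it fixes a cusp.
\item If $G$ normalises a non-trivial finitely generated subgroup $H$ of infinite index in $\pi_1(S_A,x)$, then $H$ is generated by a parabolic element, whose cusp is fixed by $G$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts~(a) and~(c) follow from Lemma~\ref{lem:red}. For~(b), a curve with finite $G$-orbit cannot remain a curve when $x$ is forgotten. So it corresponds to a cusp, and~(a) applies.
\end{proof}

\subsection{A fixed point lemma}

\begin{lem}\label{lem:tree}
Let $Q\subset\St$ be a finite set with $|Q|\geq5$, and let $\Gamma$ be a subgroup of finite index in $\M(Q)$. If $\Gamma$ acts without inversions on a simplicial tree, and all edge stabilisers are reducible, then $\Gamma$ fixes a vertex.
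\end{lem}

\begin{proof}
Write $Q=A\sqcup\{x\}$ and $P=\Gamma\cap\pi_1(S_A,x)$. The group $P$ is finitely generated and normal in $\Gamma$. It contains pseudo-Anosov elements~\cite{Kr}, so it fixes no edge. If $P$ fixes a vertex, this vertex is therefore unique, and is fixed by $\Gamma$.

Suppose that $P$ fixes no vertex. Then it has a unique minimal invariant subtree $T$, which is $\Gamma$-invariant, and $T/P$ is finite. For each edge $e$ of $T$, the subgroup $\Gamma_eP$ has finite index in $\Gamma$, so the stabiliser $\Gamma_e$ is large. By Corollary~\ref{cor:large}, it fixes exactly one cusp $\xi_e$. In particular, the groups $P_e$ are cyclic. Since $P$ is finitely generated and $T/P$ is finite, it follows that the vertex stabilisers $P_v$ are finitely generated. They have infinite index, because $P$ has no finite orbit in $T$.

We claim that $\Gamma_v$ fixes a cusp for every vertex $v$ of $T$. If $P_v\neq1$, this is Corollary~\ref{cor:large}(c). If $P_v=1$, then $v$ has finite valence in $T$. So the cusps $\xi_e$ of the edges at $v$ have finite $\Gamma_v$-orbits, and Corollary~\ref{cor:large}(a) proves the claim.

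By uniqueness, the cusp fixed by $\Gamma_v$ is equal to $\xi_e$ for every edge $e$ at $v$. Hence $\xi_e$ does not depend on $e$, and it is fixed by $\Gamma$. This is impossible, since $P$ has finite index in $\pi_1(S_A,x)$.
\end{proof}

The trees that we use arise as follows. Let $C$ be a family of distinct, disjoint curves of $S_A$, and let $T_C$ be the tree dual to the preimage of $C$ in the universal covering. The elements of $\M(A\cup\{x\})$ whose images preserve $C$ act on $T_C$. The vertices of $T_C$ correspond equivariantly to the isotopy classes in $S_{A\cup\{x\}}$ of families of $|C|$ disjoint curves that become $C$ when $x$ is forgotten. A vertex over a component of $S_A\setminus C$ corresponds to a family for which $x$ lies in that component~\cite[Section~7]{KLS}.

\section{The case of a single new point}\label{sec:one}

From now on, $Q\subset\St$ is a set of $n\geq5$ points, and $\Gamma$ is a subgroup of finite index in $\M(Q)$. If $Y\subset S_Q$ is finite, a \emph{section over $\Gamma$} is a homomorphism $\sigma\colon\Gamma\to\M(Q\cup Y)$ that becomes the inclusion when $Y$ is forgotten. This section is devoted to the following result.

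\begin{prop}\label{prop:one}
If $\sigma\colon\Gamma\to\M(Q\cup\{y\})$ is a section over $\Gamma$, then $\sigma(\Gamma)$ fixes a curve that surrounds $y$ and one point of $Q$. Equivalently, it fixes a cusp of $S_Q$.
\end{prop}

Choose $x\in Q$, and set $A=Q\setminus\{x\}$ and $P=\Gamma\cap\pi_1(S_A,x)$. Let $\rho\colon\Gamma\to\M(A\cup\{y\})$ be obtained from $\sigma$ by forgetting $x$. The kernel of $\M(A\cup\{x,y\})\to\M(A)$ is $P_2(S_A)$, so $\sigma(P)\subset P_2(S_A)$ and $\rho(P)\subset\pi_1(S_A,y)$.

\subsection{A flat model}

Let $\Pi$ be the group of maps $z\mapsto\pm z+v$ of $\R^2$, where $v\in2\Z^2$. The quotient $\R^2/\Pi$ is a sphere, and $\Pi$ acts freely outside $\Z^2$, which consists of four orbits. Let $Z$ be the union of $\Z^2$ and the orbits of $|A|-4$ distinct rational points of the segment $(0,1)\times\{0\}$. We identify $S_A$ with $(\R^2\setminus Z)/\Pi$. Note that
\begin{equation}\label{eq:Z}
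Z\subset\Z^2\cup(\R\times2\Z).
\end{equation}
Each cusp $\xi$ of $S_A$ determines a point $z_\xi\in Z$.

Choose $N\geq1$ with $NZ\subset\Z^2$, and let $V$ be the principal congruence subgroup of level $4N$ in $\mathrm{SL}_2(\Z)$. It normalises $\Pi$, preserves each $\Pi$-orbit in $Z$, and does not contain $-I$. So it acts on $S_A$, and we regard it as a subgroup of $\M(A)$.

The preimage of $V$ in $\M(A\cup\{x,y\})$ is the group of all lifts of the maps $M\times M$, $M\in V$, to the universal covering of $F_2(S_A)$. Indeed, such a lift is specified by a homotopy class of paths from $(Mx,My)$ to $(x,y)$, and the corresponding mapping class is $M$ followed by the push along this path. There is a similar description for one marked point, compatible with the forgetful homomorphisms.

The space
\[
U=\{(z,w)\in(\R^2\setminus Z)^2\mid w\notin\Pi z\}
\]
is a connected regular covering of $F_2(S_A)$ with group $\Pi\times\Pi$. The lifts of $M\times M$ to $U$ are the pairs of affine maps in $\Pi M\times\Pi M$. Thus, if $g\in\Gamma$ projects to an element $M_g$ of $V$, then $\sigma(g)$ induces such a pair $(\alpha_g,\beta_g)$, and $\alpha$ and $\beta$ are homomorphisms. For every cusp $\xi$, we have $\alpha_g(z_\xi)=z_{g\xi}$ and $\beta_g(z_\xi)=z_{\rho(g)\xi}$.

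The linear parts of $\alpha_g$ and $\beta_g$ are $\pm M_g$. Let $G$ be the group of those $g$ for which both are equal to $M_g$, and let $P'=P\cap G$. The image of $G$ has finite index in $V$, and $P'$ has finite index in $\pi_1(S_A,x)$. For $u\in P'$, the maps $\alpha_u$ and $\beta_u$ are translations, by vectors $\mu(u)$ and $\nu(u)$ say, and
\begin{equation}\label{eq:equiv}
\mu(gug^{-1})=M_g\,\mu(u),\qquad\nu(gug^{-1})=M_g\,\nu(u)\qquad\text{for all }g\in G.
\end{equation}

For a cusp $\xi$, let $G_\xi$ be its stabiliser in $G$, and let $u_\xi$ generate its stabiliser in $P'$. Since $P'$ has finitely many orbits of cusps, $G_\xi P'$ has finite index in $G$. As $G_\xi$ centralises $u_\xi$, equation~\eqref{eq:equiv} gives
\begin{equation}\label{eq:periph}
\mu(u_\xi)=\nu(u_\xi)=0.
\end{equation}

Let $q\colon\widehat S\to S_A$ be the finite covering associated to $P'$, and let $\overline S$ be the closed surface obtained by filling in the punctures of $\widehat S$. It is a branched covering of the torus $\R^2/2\Z^2$. By~\eqref{eq:periph}, $\mu=(\mu_1,\mu_2)$ and $\nu=(\nu_1,\nu_2)$ define elements of $H^1(\overline S;\R^2)$, and $\mu_i$ is the class of the pull-back of the coordinate form $dz_i$.

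The next lemma is closely related to the simplicity of the leading eigenvalue of an orientable pseudo-Anosov map on cohomology~\cite{Mc}. We give a direct proof, using the multitwists of Thurston and Veech~\cite{V}.

\begin{lem}\label{lem:lambda}
With the above notation, $\nu=\lambda\mu$ for some $\lambda\in\R$.
\end{lem}

\begin{proof}
The horizontal segments joining punctures cut $\overline S$ into cylinders $C_i$, whose core curves $c_i$, oriented to the right, have lengths $l_i$. Take $g\in G$ with $M_g=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ and $k>0$. It induces an affine homeomorphism of $\overline S$. After replacing $g$ by a power, this homeomorphism fixes each of the segments, and so it is a multitwist in the cylinders $C_i$. Its action on $H_1(\overline S)$ is given by
\[
g_*u=u+\sum_i\frac{k}{l_i}\Bigl(\int_{u\cap C_i}dz_2\Bigr)[c_i].
\]
By~\eqref{eq:equiv}, $\nu_1(g_*u)-\nu_1(u)=k\nu_2(u)$. Hence $\nu_2(u)=\int_u\theta\,dz_2$, where $\theta$ is the function equal to $\nu_1(c_i)/l_i$ on $C_i$. The same argument for the vertical cylinders $C'_j$, with cores $c'_j$ of lengths $l'_j$, gives $\nu_1(u)=\int_u\theta'\,dz_1$, where $\theta'=\nu_2(c'_j)/l'_j$ on $C'_j$.

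Taking $u=c_i$, we see that the value of $\theta$ on $C_i$ is an average, with positive weights, of the values of $\theta'$ on the vertical cylinders that cross $C_i$. The symmetric statement follows by taking $u=c'_j$. The graph that records which cylinders cross is finite and connected. By the maximum principle, $\theta$ and $\theta'$ are both equal to the same constant $\lambda$.
\end{proof}

\subsection{Coincidence classes}

Let $S_0\subset S_A$ be the compact surface obtained by deleting the images of small round open discs about the points of $Z$, and let $\widehat S_0=q^{-1}(S_0)$. Since $F_2(S_A)\to S_A$ is a fibration and $P'$ is free, the homomorphism $\sigma|_{P'}$ is induced by a map of the form
\[
(q,f)\colon\widehat S_0\longrightarrow F_2(S_A).
\]
Let $\widetilde S$ be the covering of $\widehat S_0$ associated to $\ker\mu$. By Lemma~\ref{lem:lambda}, $(q,f)$ lifts to a map $(\widetilde q,\widetilde f)\colon\widetilde S\to U$ that induces $\sigma|_{\ker\mu}$. Here $\widetilde q$ is a finite covering of the plane with the small discs removed. The map $\widetilde f-\lambda\widetilde q$ descends to the compact surface $\widehat S_0$, so it is bounded.

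The equations $\widetilde f=\gamma\circ\widetilde q$, where $\gamma\in\Pi$, describe the coincidence classes of $(q,f)$ relative to the covering $\R^2\setminus Z\to S_A$. All of these classes are empty. We compare them with those of an affine map, in the spirit of the semi-conjugacies of Franks~\cite{Fr}.

\begin{lem}\label{lem:coin}
Suppose that $\lambda\neq0$. Then $\lambda=\pm1$. Further, if $\xi$ is a cusp and $w\in\R^2$ has a finite orbit under $\beta(G_\xi)$, then $w\in\Pi z_\xi$.
\end{lem}

\begin{proof}
The formula $\delta_g(w-\lambda z)=\beta_g(w)-\lambda\alpha_g(z)$ defines an affine action $\delta$ of $G$ on $\R^2$, with linear part $M_g$. By Lemma~\ref{lem:lambda}, $P'$ acts trivially. At most one point has a finite $\delta$-orbit, since the difference of two such points is fixed by a subgroup of finite index in $V$. Now $\alpha(G_\xi)$ fixes $z_\xi$, and $G_\xi P'$ has finite index in $G$. So there exists $c\in\R^2$, independent of $\xi$, such that
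\begin{equation}\label{eq:c}
w=\lambda z_\xi+c\quad\text{whenever $w$ has a finite orbit under $\beta(G_\xi)$.}
\end{equation}

For $\gamma\in\Pi$, let $\ell_\gamma\colon\pi_1(U)\to\Z$ be the winding number of $w-\gamma z$ about the origin. By~\eqref{eq:periph}, $\sigma(u_\xi)$ belongs to $\pi_1(U)$. The set
\[
\Lambda_\xi=\{\gamma\in\Pi\mid\ell_\gamma(\sigma(u_\xi))\neq0\}
\]
is finite, because a loop is compact. Let $g\in G_\xi$. Since $\sigma(g)$ commutes with $\sigma(u_\xi)$, the map $(\alpha_g,\beta_g)$ preserves the free homotopy class of $\sigma(u_\xi)$ in $U$. Moreover,
\[
\beta_gw-\gamma\alpha_gz=M_g\bigl(w-\beta_g^{-1}\gamma\alpha_gz\bigr),
\]
where $\beta_g^{-1}\gamma\alpha_g\in\Pi$ and $\det M_g=1$. Therefore $\Lambda_\xi$ is invariant under $\gamma\mapsto\beta_g^{-1}\gamma\alpha_g$. It follows that the finite set $\Lambda_\xi z_\xi$ is invariant under $\beta(G_\xi)$, and~\eqref{eq:c} yields
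\begin{equation}\label{eq:loc}
\gamma z_\xi=\lambda z_\xi+c\qquad\text{for all }\gamma\in\Lambda_\xi.
\end{equation}

Let $\varepsilon=-\lambda/|\lambda|$, let $v\in2\Z^2$, and let $\gamma(z)=\varepsilon z+v$. We claim that $\gamma\in\Lambda_\xi$ for some $\xi$. The map $\widetilde f-\gamma\circ\widetilde q$ vanishes nowhere, and it differs from $(\lambda-\varepsilon)\widetilde q$ by a bounded map. Let $R$ be a large rectangle centred at the origin whose boundary misses the deleted discs. Since $\lambda\neq\varepsilon$, the total winding number of $\widetilde f-\gamma\circ\widetilde q$ along $\widetilde q^{\,-1}(\partial R)$ is the degree of $\widetilde q$, which is positive. So the winding number is non-zero along one of the other boundary components of the compact surface $\widetilde q^{\,-1}(R)$. This component represents $u_\xi^{\pm1}$ for some cusp $\xi$, which proves the claim.

By~\eqref{eq:loc}, we conclude that
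\[
\frac{v-c}{\lambda-\varepsilon}\in Z\qquad\text{for all }v\in2\Z^2.
\]
Thus $Z$ contains a coset of the lattice $\frac{2}{1+|\lambda|}\Z^2$. By~\eqref{eq:Z}, the second coordinate of each point of $Z$ is an integer, so $\frac{2}{1+|\lambda|}\in\Z$ and $|\lambda|=1$. The coset then contains a point whose second coordinate is odd, so by~\eqref{eq:Z} it is equal to $\Z^2$. Hence $c\in2\Z^2$, and the map $z\mapsto\lambda z+c$ belongs to $\Pi$. The last assertion now follows from~\eqref{eq:c}.
\end{proof}

\begin{lem}\label{lem:dich}
With the above notation, one of the following holds:
\begin{enumerate}[(a)]
\item $\rho(P)$ has infinite index in $\pi_1(S_A,y)$.
\item if $u\in P$ is parabolic at a point $a\in A$, then $\rho(u)$ is also parabolic at $a$, and in particular is non-trivial.
\end{enumerate}
\end{lem}

\begin{proof}
If $\lambda=0$, then $\rho(P')$ lies in the kernel of the surjection $\pi_1(S_A,y)\to\Pi$, and~(a) holds. So by Lemma~\ref{lem:coin}, we may suppose that $\lambda=\pm1$. A root of a parabolic element is parabolic with the same cusp, so it suffices to prove~(b) for $u=u_\xi$.

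The stabiliser $\Gamma_\xi$ is large, because $P$ has finitely many orbits of cusps. So $\rho(u_\xi)$ is centralised by the large group $\rho(\Gamma_\xi)$, and by Corollary~\ref{cor:large}(c), it is trivial or parabolic. If it is parabolic with cusp $\eta$, then $\beta(G_\xi)$ fixes $z_\eta$. By Lemma~\ref{lem:coin}, $z_\eta\in\Pi z_\xi$, so $\eta$ and $\xi$ lie over the same point of $A$.

It remains to show that $\rho(u_\xi)$ is never trivial. Form $\widehat S_1$ by gluing a disc to each boundary component of $\widehat S_0$ on which $f$ is null-homotopic. After a homotopy, $f$ extends to a map $f_1\colon(\widehat S_1,\partial\widehat S_1)\to(S_0,\partial S_0)$. Coning off the boundaries, we obtain a map $\overline S\to\St$ of the same degree. As $\beta(P')$ consists of translations, this map lifts to the torus $\R^2/2\Z^2$, and the lift induces $\nu=\pm\mu$ on first homology. The degree of a map to the torus is determined by the cup product of its two coordinate classes, and $\nu_1\cup\nu_2=\mu_1\cup\mu_2$. So $f_1$ has the same degree $d\geq 1$ as $q$. In particular, $\widehat S_1$ is not closed. Kneser's inequality~\cite{Kn}, applied to the double of $f_1$, gives
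\[
\max\bigl(0,-\chi(\widehat S_1)\bigr)\geq-d\,\chi(S_0)=-\chi(\widehat S_0)>0.
\]
Hence no disc was added.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Write $Q=\{x_1,\ldots,x_n\}$. We first show that alternative~(a) of Lemma~\ref{lem:dich} holds for $x=x_4$ or for $x=x_5$. Suppose that~(b) holds for both. Choose disjoint curves that surround $\{x_1,x_4\}$ and $\{x_2,x_5\}$, and let $u,u'\in\Gamma$ be non-trivial powers of the Dehn twists about them. Let
\[
\kappa\colon\Gamma\longrightarrow\M(\{x_1,x_2,x_3,y\})=\pi_1(\St\setminus\{x_1,x_2,x_3\},y)
\]
be obtained from $\sigma$ by forgetting the other points. By~(b), $\kappa(u)$ is parabolic at $x_1$, and $\kappa(u')$ is parabolic at $x_2$. Such elements do not commute, whereas $u$ and $u'$ do. This is a contradiction.

So we may choose $x$ for which $\rho(P)$ has infinite index. We claim that the large group $\rho(\Gamma)$ fixes a cusp of $S_A$. If $\rho(P)\neq1$, this follows from Corollary~\ref{cor:large}(c). If $\rho(P)=1$, then $\sigma(P)$ is a finitely generated non-abelian subgroup of $\pi_1(S_{A\cup\{y\}},x)$ that is normalised by $\sigma(\Gamma)$. It has infinite index, since it meets the infinite kernel of $\pi_1(S_{A\cup\{y\}},x)\to\pi_1(S_A,x)$ trivially. By Lemma~\ref{lem:red}(b), $\rho(\Gamma)$ is reducible, and Corollary~\ref{cor:large}(b) proves the claim.

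Thus $\rho(\Gamma)$ fixes a curve $C$ of $S_{A\cup\{y\}}$ that surrounds $\{a,y\}$ for some $a\in A$, and $\Gamma$ acts through $\sigma$ on the tree $T_C$. Each edge joins a curve of $S_{Q\cup\{y\}}$ that surrounds $\{a,y\}$ to one that surrounds $\{a,x,y\}$. The stabiliser in $\Gamma$ of a vertex of the second kind is reducible, since it fixes the curve of $S_Q$ obtained by forgetting $y$. So all edge stabilisers are reducible. By Lemma~\ref{lem:tree}, $\Gamma$ fixes a vertex, and this vertex is of the first kind because $\Gamma$ is not reducible.
\end{proof}

\section{Cablings and the splitting problem}\label{sec:cable}

Let $Y\subset S_Q$ be finite. A \emph{disc system} for $(Q,Y)$ is an isotopy class, relative to $Q\cup Y$, of families of disjoint closed discs $(\Delta_a)_{a\in Q}$ such that $a\in\Delta_a$ for all $a$, and whose interiors cover $Q\cup Y$.

\begin{prop}\label{prop:discs}
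If $\sigma\colon\Gamma\to\M(Q\cup Y)$ is a section over $\Gamma$, then $\sigma(\Gamma)$ fixes exactly one disc system for $(Q,Y)$.
\end{prop}

\begin{proof}
We prove existence by induction on $|Y|$, the case $Y=\varnothing$ being clear. Write $Y=Y'\sqcup\{y\}$, and let $(\Delta_a)$ be a disc system for $(Q,Y')$ that is invariant under the section obtained by forgetting $y$. Let $C$ be the family of boundaries of those discs that meet $Y'$, and let $E$ be the component of $S_{Q\cup Y'}\setminus C$ lying outside these discs. The inclusion $E\subset S_Q$ is isotopic to a homeomorphism. The group $\Gamma$ acts through $\sigma$ on $T_C$, which is a point if $C$ is empty. We call a vertex \emph{outer} if it lies over $E$, and \emph{inner} otherwise.

Forgetting $Y'$ instead, we obtain an action of $\Gamma$ on the cusps of $S_Q$. By Proposition~\ref{prop:one}, it fixes a cusp $\xi$, lying over some $b\in Q$. When $Y'$ is forgotten, an inner vertex of $T_C$ gives a curve that surrounds $y$ and one point of $Q$. We call the corresponding cusp its \emph{label}. The labelling is equivariant. Since $\pi_1(E)\cong\pi_1(S_Q)$, the neighbours of an outer vertex have distinct labels.

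The edges whose inner vertex has label $\xi$ therefore form an invariant family of disjoint stars, each containing a single inner vertex. Collapse each star to a point. The stabiliser of any remaining edge fixes $\xi$ and another cusp, so it is reducible by Lemma~\ref{lem:red}(a). By Lemma~\ref{lem:tree}, $\Gamma$ fixes a vertex of the collapsed tree, and hence a vertex of $T_C$.

If this vertex is inner, it defines an invariant disc system for $(Q,Y)$. If it is outer, then $\sigma(\Gamma)$ preserves a copy of $E$ that contains $y$. Since $E\setminus\{y\}\subset S_{Q\cup\{y\}}$ is isotopic to a homeomorphism, $\xi$ defines an invariant curve in $E\setminus\{y\}$. This curve bounds a disc that contains $y$ and $\Delta_b$ and misses the other discs. Replacing $\Delta_b$ by this disc completes the induction.

For uniqueness, let $(\Delta_a)$ and $(\Delta'_a)$ be invariant disc systems, and let $g\in\Gamma$ be pseudo-Anosov. Then $\sigma(g)$ is pseudo-Anosov on the complement of $\bigcup_a\Delta_a$, so every curve that it fixes can be isotoped into one of these discs. It follows that $\Delta'_a\subset\Delta_a$ up to isotopy, for all $a$. By symmetry, the two systems coincide.
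\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cable}]
Let $\phi\colon X\multimap\St$ be an $m$-valued map disjoint from $\tau$. Choose $s_0\in X$, and set $Q=\tau(s_0)$ and $Y=\phi(s_0)$. The map $(\tau,\phi)\colon X\to D_{n,m}(\St)$ induces an action of $\pi_1(X,s_0)$ on the disc systems for $(Q,Y)$. Let $H$ be the normal subgroup of finite index consisting of the loops that induce the trivial permutation of $Q\cup Y$. It corresponds to a finite covering of $X$ on which both $\tau$ and $\phi$ are split.

We need a normal subgroup $\Gamma$ of $\pi_1(X,s_0)$, contained in $H$, that maps isomorphically onto a subgroup of finite index in $\M(Q)$. In case~(a), it exists because $P_n(\St)\cong\M(Q)\times\Z_2$. In case~(b), we take the braids in $H$ of exponent sum zero, using the fact that the kernel of $P_{n-1}(\C)\to\M(Q)$ is generated by the full twist. In both cases $(\tau,\phi)$ induces a section over $\Gamma$. By Proposition~\ref{prop:discs}, $\Gamma$ fixes a unique disc system. As $\Gamma$ is normal, this system is fixed by $\pi_1(X,s_0)$. Transporting it along paths, we obtain a well-defined disc system for $(\tau(s),\phi(s))$ for every $s\in X$.

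Let $a\in\tau(s)$ be a point whose disc meets $\phi(s)$. Represent the boundary of this disc by a geodesic for the Poincar\'e metric of $\St\setminus(\tau(s)\cup\phi(s))$, and let $\Delta_a(s)$ be the open disc containing $a$ that it bounds. These discs are disjoint, and their boundaries vary continuously with $s$. Let $\psi$ be a conformal map from the unit disc onto $\Delta_a(s)$ with $\psi(0)=a$. For $0<t\leq1$, move each point $y\in\phi(s)\cap\Delta_a(s)$ to $\psi(t\psi^{-1}(y))$.

The result does not depend on the choice of $\psi$, and it depends continuously on $(s,t)$ by Carath\'eodory's kernel theorem. We thus obtain $m$-valued maps $\phi_t$ disjoint from $\tau$, with $\phi_1=\phi$. As $t\to0$, the points of $\phi_t(s)$ approach $\tau(s)$, locally uniformly in $s$. So there is a continuous function $t\colon X\to(0,1]$ for which $s\mapsto\phi_{t(s)}(s)$ is a cabling. Interpolating linearly between $1$ and $t(s)$ gives the required homotopy.
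\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mixed}]
Let $X=D_{n_1,\ldots,n_k}(\St)$. A cross-section is a family of pairwise disjoint multivalued maps $X\multimap\St$, with $m_1,\ldots,m_l$ values respectively, that are disjoint from $\tau$. Let $X_i\to X$ be the connected $n_i$-fold covering obtained by distinguishing one point $a$ of the $i$th block, and let $L_i$ be the complex line bundle over $X_i$ with fibre $T_a\St$.

We first show that $c_1(L_i)$ has order $e_i$. Let $K_i$ be the space of $k$-tuples of square-free, pairwise coprime, monic complex polynomials of degrees $n_{i1},\ldots,n_{ik}$. By rotating a unit vector at $a$ to a fixed unit vector at $\infty$, we identify the unit circle bundle of $L_i$ with $\mathrm{SO}(3)\times K_i$. A fibre projects to the loop in $K_i$ given by one full rotation of the roots. The group $H^1(\mathrm{SO}(3)\times K_i;\Z)=H^1(K_i;\Z)$ is generated by the winding numbers of the discriminants and resultants, since these define the irreducible components of the complement of $K_i$ in affine space. On a fibre, they take the values $\pm n_{ij}(n_{ij}-1)$ and $\pm n_{ij}n_{ij'}$. The assertion follows from the Gysin sequence
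\[
H^1(\mathrm{SO}(3)\times K_i;\Z)\longrightarrow H^0(X_i;\Z)\xrightarrow{\ c_1(L_i)\ }H^2(X_i;\Z).
\]

Now let $\phi$ be an $m$-valued map disjoint from $\tau$. By Theorem~\ref{th:cable}, we may assume that it is a cabling. The number $h_i$ of points of $\phi(s)$ within distance $r(s)$ of the distinguished point $a$ is constant on $X_i$, and $m=\sum_in_ih_i$. Through the exponential map, these points give an unordered set of $h_i$ non-zero vectors of $T_a\St$. Their product is a nowhere-zero section of $L_i^{\otimes h_i}$, so $e_i$ divides $h_i$. Applying this to $m=m_1,\ldots,m_l$ shows that the condition is necessary.

For the converse, we use the cabling construction of~\cite{CS1}. Suppose that $m=\sum_in_ih_i$, where $e_i$ divides $h_i$. For each $i$ with $h_i>0$, choose a unit section of the trivial bundle $L_i^{\otimes h_i}$. At each point $a$ of the $i$th block, take the $h_i$ vectors of $T_a\St$ whose $h_i$th power is this section, multiply them by $\epsilon\,r(s)$, where $0<\epsilon<1$, and apply the exponential map. This defines an $m$-valued map disjoint from $\tau$. Using distinct values of $\epsilon$ for $m_1,\ldots,m_l$ makes the resulting maps pairwise disjoint.
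\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
Take $k=l=1$ and $n_1=n$ in Theorem~\ref{th:mixed}. Then $e_1=(n-1)(n-2)$, so for all $n\geq5$, the fibration~\eqref{eq:fib} has a cross-section if and only if $n(n-1)(n-2)$ divides $m$. For $n=5$, this is the statement of the theorem. For $n\geq6$, it gives a new proof of Theorem~\ref{th:CS}.
\end{proof}

\end{document}
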